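\documentclass[10pt,reqno,oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[paper=a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hash}{\hspace{1pt}\#\hspace{1pt}}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hilb}{hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\len}{length}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
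\newtheorem{rem}[equation]{Remark}

\title[Auslander's Theorem for Small Actions]{Auslander's Theorem for Small Actions in Arbitrary Characteristic and on Singular Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E65, 16S35, 16T05, 16W22.}

\begin{document}

\begin{abstract}
Auslander's Theorem identifies $S\hash G$ with $\End_{S^G}(S)$ when $S$ is a polynomial ring and $G$ is a finite linear group without reflections. In characteristic zero it has been extended to groups without quasi-reflections acting on Artin-Schelter regular algebras, by Crawford in dimension 2 and by Li--Zhu in the noetherian Cohen-Macaulay case. We remove, in turn, the assumptions of semisimplicity and of finite global dimension. We define small actions by a condition on Hilbert series, and prove Auslander's Theorem for small actions of arbitrary finite dimensional Hopf algebras on noetherian Cohen-Macaulay AS regular algebras over any field. We then prove it for small semisimple Hopf actions on noncommutative normal graded domains, and for modular group actions on such domains under a finiteness assumption. In characteristic $p$, smallness of a group is detected by quasi-reflections together with elementary abelian $p$-subgroups, and subgroups of every rank are needed. Examples show that the two extensions cannot be merged, and that the converse fails for normal hypersurfaces.
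\end{abstract}
\maketitle

\section{Introduction}

\noindent We work over a field $\Bbbk$ of arbitrary characteristic. Our starting point is Auslander's description of the endomorphisms of a polynomial ring over a ring of invariants.

\begin{thm}[\cite{aus}]
Let $S=\Bbbk[x_1,\dots,x_n]$, and let $G\leqslant\GL(n,\Bbbk)$ be a finite group in which only the identity fixes a hyperplane pointwise. Then $S\hash G\cong\End_{S^G}(S)$.
\end{thm}

The usual proof needs only that $S$ is a normal domain on which $G$ acts freely in codimension one. It does not matter whether $|G|$ is invertible, or whether $S$ is regular. This paper looks for noncommutative versions with the same two features.

Let $A$ be a noetherian connected graded algebra of finite GK dimension $n\geqslant 2$, and let $H$ be a finite dimensional Hopf algebra acting homogeneously on $A$. The \emph{Auslander map} of the pair $(A,H)$ is
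\begin{align*}
\phi: A\hash H\to\End_{A^H}(A),\qquad \phi(ah)(b)=a(h\cdot b).
\end{align*}
Let $\Lambda$ be a nonzero left integral of $H$. For $H$ semisimple and $A$ Artin-Schelter (AS) regular and GK-Cohen-Macaulay, Bao--He--Zhang \cite[Theorem 0.3]{bhz} showed that $\phi$ is bijective exactly when
\begin{align}
\GKdim\big((A\hash H)/\langle\Lambda\rangle\big)\leqslant n-2. \label{pert}
\end{align}
Chen--Li--Wu \cite[Theorem 1.4]{clw} proved that \eqref{pert} remains sufficient without semisimplicity, for faithful actions on GK-Cohen-Macaulay domains, and applied this to some modular and Taft algebra actions. The difficulty lies in verifying \eqref{pert}. Apart from results on particular families, such as \cite{bhz2,won}, the bijectivity of $\phi$ is known in two general situations.
\begin{itemize}[leftmargin=25pt]
\item Inner faithful semisimple Hopf actions with trivial homological determinant on noetherian AS regular algebras. This is due to Chan--Kirkman--Walton--Zhang in dimension 2 \cite{ckwz}, to Zhu and Li--Zhu for PI algebras \cite{zhu,lz}, and to Sciandra in general \cite[Theorem 1.1]{sci}.
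\item Actions of finite groups without quasi-reflections on noetherian GK-Cohen-Macaulay AS regular algebras in characteristic 0. This is due to Crawford in dimension 2 \cite[Theorem 1.3]{craw}, and to Li--Zhu in all dimensions \cite[Corollary 3.9]{lz}.
\end{itemize}

We generalise the second of these. Quasi-reflections are defined by traces, which do not see unipotent automorphisms, so we first need a notion of smallness that makes sense for every $H$.

\begin{defn}\label{smalldef}
The action of $H$ on $A$ is \emph{small} if, for every finite dimensional $H$-module $V$,
\begin{align*}
\hilb\Hom_H(V,A)=\frac{\dim V}{\dim H}\,\hilb A+o\big((1-t)^{1-n}\big)\qquad\text{as }t\to1^-.
\end{align*}
\end{defn}

For a group in characteristic 0, this says precisely that there are no quasi-reflections. To treat singular algebras, we call a graded domain \emph{normal} if it satisfies analogues of Serre's conditions $(\mathrm R_1)$ and $(\mathrm S_2)$, and a rationality condition on Hilbert series; see Definition \ref{normaldef}. A graded domain which is a maximal order is normal if it is finite over its centre, or if it is GK-Cohen-Macaulay and a factor of a noetherian AS regular algebra. Our main result is as follows.

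\begin{thm}[Theorems \ref{regularthm}, \ref{ssthm} and \ref{groupthm}]\label{main}
Suppose that the action of $H$ on $A$ is small. Then the Auslander map is an isomorphism in each of the following cases:
\begin{enumerate}[{\normalfont(1)},leftmargin=*]
\item $A$ is AS regular and GK-Cohen-Macaulay, and $H$ is arbitrary;
\item $A$ is normal and $H$ is semisimple;
\item $A$ is normal, $H=\Bbbk G$ for a finite group $G$, and $A$ is a noetherian left $A^G$-module.
\end{enumerate}
In case {\normalfont(2)}, it is enough to check smallness for the trivial module $V=\Bbbk$.
\end{thm}

In case (1) we do not assume that $A^H$ is noetherian, or that $A$ is finite over it. The finiteness assumption in case (3) is automatic when $A$ is finite over its centre. From case (2) we deduce Auslander's Theorem for groups acting with trivial homological determinant on normal AS Gorenstein algebras which are equivariant factors of AS regular algebras (Corollary \ref{gorcor}). The Gorenstein result \cite[Corollary 4.15]{sci} assumes instead that $(A\hash H)/\langle\Lambda\rangle$ has finite projective dimension over $A$.

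For groups, smallness comes down to finitely many series. Quasi-reflections in positive characteristic are defined using Brauer characters.

\begin{thm}[Theorem \ref{criterion}]\label{introcriterion}
The action of a finite group $G$ on $A$ is small if and only if $G$ contains no quasi-reflections and, when $\operatorname{char}\Bbbk=p>0$, every elementary abelian $p$-subgroup $E$ satisfies
\begin{align*}
|E|\hilb A^E-\hilb A=o\big((1-t)^{1-n}\big).
\end{align*}
\end{thm}

For a polynomial ring, the ramification formula of Benson--Crawley-Boevey \cite{bcb} shows that the last condition excludes exactly the transvections, so we recover the classical notion. One might therefore hope for a criterion that inspects one group element at a time. One might also hope to merge the three cases of Theorem \ref{main}, or to prove its converse. Each of these fails.

\begin{thm}[Section \ref{examplesec}]\label{sharp}\leavevmode
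\begin{enumerate}[{\normalfont(1)},leftmargin=*]
\item In characteristic $p$, for each $r\geqslant2$, there is an action of $(\ZZ/p)^r$ on a noetherian GK-Cohen-Macaulay AS regular algebra generated in degree one such that every proper subgroup is small, but the Auslander map is not surjective.
\item There is a small action of a non-semisimple Hopf algebra on a normal hypersurface whose Auslander map is not an isomorphism.
\item Neither $(\mathrm R_1)$ nor $(\mathrm S_2)$ can be omitted from Theorem \ref{main} {\normalfont(2)}.
\item There is a quasi-reflection $g$ of order 2 of a normal hypersurface $A$ such that the Auslander map of $(A,\langle g\rangle)$ is an isomorphism.
\end{enumerate}
\end{thm}

We do not settle the converse for AS regular algebras, nor whether the finiteness assumption in Theorem \ref{main} (3) can be dropped.

To prove Theorem \ref{main}, we show that the estimate in Definition \ref{smalldef} passes from $A$ to $(A\hash H)/\langle\Lambda\rangle$, where it forces \eqref{pert}. In case (1) we pass along a finite free resolution, as Li--Zhu do for traces \cite[Section 3]{lz}; the estimate itself controls the failure of $\Hom_H(V,-)$ to be exact. In the other cases there is no such resolution. Instead we express the second Laurent coefficient of $\hilb A^H$ as a value of an Euler form on torsion modules, and prove that this form is positive semidefinite. For groups acting on quantum polynomial rings, the same coefficient was used to count quasi-reflections in \cite{kkz}.

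\medskip
\noindent\textbf{Organisation of the paper.} Section \ref{prelimsec} contains notation and the definition of a normal algebra. Section \ref{smallsec} develops the formal properties of small actions and proves Theorem \ref{introcriterion}. The Euler form is studied in Section \ref{eulersec}, and Theorem \ref{main} is proved in Section \ref{aussec}. The examples making up Theorem \ref{sharp} occupy Section \ref{examplesec}.

\section{Preliminaries}\label{prelimsec}

\subsection{Conventions}
Unless stated otherwise, modules over graded algebras are finitely generated graded left modules, and submodules are graded. In $\End_{A^H}(A)$ we regard $A$ as a right module, and all endomorphisms are allowed. Shifts are given by $M[i]_j=M_{i+j}$, and $\Hom$ and $\Ext$ include all degrees. The Hilbert series $\hilb X=\sum_i(\dim X_i)t^i$ is viewed as a function of $t\in(0,1)$; all of the graded spaces that we meet are bounded below and have polynomial growth.

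Throughout, $A$ is a noetherian connected graded algebra of GK dimension $n$, with $2\leqslant n<\infty$. It is \emph{GK-Cohen-Macaulay} if $\min\{i\mid\Ext^i_A(M,A)\neq0\}=n-\GKdim M$ for every nonzero left or right module $M$. It is \emph{AS Gorenstein} if it has finite injective dimension $d$ and $\Ext^*_A(\Bbbk,A)$ is one dimensional and concentrated in degree $d$, on both sides. It is \emph{AS regular} if it also has finite global dimension.

A function $f$ on $(0,1)$ is \emph{negligible} if $(1-t)^{n-1}f(t)\to0$ as $t\to1^-$. We write $f\sim f'$ if $f-f'$ is negligible, and we call a graded vector space negligible if its Hilbert series is.

\subsection{Hopf Actions}\label{hopfsec}
Let $H$ be a Hopf algebra of finite dimension $N$, and let $A$ be a left $H$-module algebra with $H\cdot A_i\subseteq A_i$. Fix a nonzero left integral $\Lambda$, and set
\begin{align*}
B=A\hash H,\qquad R=A^H,\qquad J=B\Lambda B.
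\end{align*}
For a group algebra we take $\Lambda=\sum_{g\in G}g$. We use the following standard facts; see \cite{mont}.

The algebra $H$ is Frobenius, and $H\Lambda=\Bbbk\Lambda=\Lambda H$. Multiplication identifies both $A\otimes H$ and $H\otimes A$ with $B$. The map $a\mapsto a\Lambda$ is an isomorphism of $B$-modules $A\to B\Lambda$, and $\Hom_B(A,M)=M^H$. If $M$ is a $B$-module and $V$ is a finite dimensional $H$-module, then $M\otimes V$ is a $B$-module, with $A$ acting on the first factor and $H$ acting diagonally. In particular $A\otimes V\cong B\otimes_HV$.

The extension $A\subseteq B$ is Frobenius \cite{kt}, so $B\otimes_A-$ is both left and right adjoint to restriction. If $H$ is semisimple, then every $B$-module $M$ is a direct summand of $B\otimes_AM$, by Maschke's Theorem for smash products \cite{cf}.

\subsection{Normal Algebras}
We consider three conditions on $A$.
\begin{itemize}[leftmargin=35pt]
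\item[(Q)] There is a nonzero $q(t)\in\ZZ[t]$ such that $q(t)\hilb M\in\ZZ[t^{\pm1}]$ for every left or right $A$-module $M$.
\item[$(\mathrm R_1)$] For every graded prime $P$ with $\GKdim A/P=n-1$, the elements regular modulo $P$ form an Ore set, and the localisation $A_P$ is a principal left and right ideal domain.
\item[$(\mathrm S_2)$] $\Hom_A(M,A)=0=\Ext^1_A(M,A)$ for every right module $M$ with $\GKdim M\leqslant n-2$.
\end{itemize}

\begin{defn}\label{normaldef}
We call $A$ \emph{normal} if it is a domain satisfying (Q), $(\mathrm R_1)$ and $(\mathrm S_2)$.
\end{defn}

If $A$ is a graded factor of a noetherian AS regular algebra $S$, then finite free resolutions over $S$ show that (Q) holds with $q=1/\hilb S$. Under (Q), the GK dimension of a nonzero module is the order of the pole of its Hilbert series at $t=1$ \cite[Corollary 2.2]{stz}. Hence a module is negligible if and only if its GK dimension is at most $n-2$. If $A$ is also a domain, then $\hilb M/\hilb A$ tends to the rank of $M$, and $M$ is torsion if and only if $\GKdim M\leqslant n-1$. A $B$-module is called torsion if it is torsion over $A$.

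\begin{lem}\label{normalexamples}
Suppose that $A$ is a domain and a maximal order. Then $A$ is normal if it is finite over its centre, or if it is GK-Cohen-Macaulay and satisfies {\normalfont(Q)}.
\end{lem}
\begin{proof}
In the first case the centre $Z$ is an affine normal domain, so (Q) holds by the Hilbert--Serre Theorem. Moreover $A$ is a reflexive $Z$-module. For a height one prime $\mathfrak p$ of $Z$, the radical of $A_{\mathfrak p}$ is its only maximal ideal, and all one-sided ideals of $A_{\mathfrak p}$ are principal \cite[Sections 11 and 18]{reiner}. This gives $(\mathrm R_1)$. If $\GKdim M\leqslant n-2$, then $\ann_ZM$ has height at least 2. It therefore contains an $A$-regular sequence of length 2, which gives $(\mathrm S_2)$.

In the second case $(\mathrm S_2)$ is immediate. A prime $P$ as in $(\mathrm R_1)$ has $\Ext^1_A(A/P,A)\neq0$, and such a prime of a maximal order is reflexive. A reflexive prime of a noetherian maximal order is localisable, and the localisation is a principal left and right ideal ring \cite[Proposition 2.5]{cham}.
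\end{proof}

\section{Small Actions}\label{smallsec}

\noindent In this section $U$ and $V$ denote finite dimensional $H$-modules.

\subsection{Balanced Modules}
For a graded vector space $X$ with a degree-preserving action of $H$, put
\begin{align*}
D_V(X)=N\hilb\Hom_H(V,X)-(\dim V)\hilb X.
\end{align*}
Since $\dim\Hom_H(V,H)=\dim V$, this vanishes when every $X_i$ is a free $H$-module.

\begin{defn}
We call $X$ \emph{balanced} if $D_V(X)$ is negligible for all $V$, and \emph{almost projective} if $\Ext^1_H(V,X)$ is negligible for all $V$.
\end{defn}

Thus the action is small if and only if $A$ is balanced. Both properties are preserved by shifts.

\begin{lem}\label{balancedlem}
Suppose that $X$ is balanced.
\begin{enumerate}[{\normalfont(1)},leftmargin=*]
\item $X$ is almost projective.
\item $X^H/\Lambda X$ is negligible. If $\Lambda X=0$, then $X$ is negligible.
\item If $X$ is a graded $H$-submodule of $Y$, then $Y$ is balanced if and only if $Y/X$ is.
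\item $X\otimes V$ is balanced for every $V$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose an exact sequence $0\to V'\to U\to V\to0$ with $U$ projective. Applying $\Hom_H(-,X)$ gives
\begin{align*}
N\hilb\Ext^1_H(V,X)=D_{V'}(X)-D_U(X)+D_V(X).
\end{align*}

(2) The inclusion $\Bbbk\Lambda\subseteq H$ yields $\Ext^1_H(H/\Bbbk\Lambda,X)\cong X^H/\Lambda X$, which is negligible by (1). If $\Lambda X=0$, then $\hilb X\sim N\hilb X^H\sim0$.

(3) The cokernel of $\Hom_H(V,Y)\to\Hom_H(V,Y/X)$ embeds in $\Ext^1_H(V,X)$. By (1), we have $D_V(Y)\sim D_V(X)+D_V(Y/X)\sim D_V(Y/X)$.

(4) We have $\Hom_H(U,X\otimes V)\cong\Hom_H(U\otimes V^\vee,X)$, where $V^\vee$ is the appropriate dual of $V$. Hence $D_U(X\otimes V)=D_{U\otimes V^\vee}(X)$.
\end{proof}

\subsection{Small Groups}
Now let $H=\Bbbk G$. Call $g\in G$ \emph{regular} if its order is invertible in $\Bbbk$. Fix an embedding of the roots of unity of $\overline\Bbbk$ into $\mathbb C^\times$, and let $\beta_V$ be the resulting Brauer character of $V$. In characteristic 0 this is the ordinary character. For regular $g$, set
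\begin{align*}
\Tr_X(g)=\sum_i\beta_{X_i}(g)\,t^i.
\end{align*}
A \emph{quasi-reflection} is a regular element $g\neq1$ for which $\Tr_A(g)$ is not negligible.

\begin{rem}\label{polerem}
Suppose that $\Bbbk$ is algebraically closed, that $A$ is a domain, and that the regular element $g$ acts nontrivially. The eigenvalues of $g$ on $A$ form a nontrivial finite group. Multiplication by a homogeneous eigenvector embeds any eigenspace in a shift of any other, so $\Tr_A(g)=O((1-t)\hilb A)$. When the series are rational, $g$ is therefore a quasi-reflection exactly when $\Tr_A(g)$ has a pole of order $n-1$ at $t=1$. This is the definition in \cite{kkz,craw}.
\end{rem}

\begin{prop}\label{tracesprop}
A graded $G$-module $X$ is balanced if and only if it is almost projective and $\Tr_X(g)$ is negligible for every regular $g\neq1$.
\end{prop}
\begin{proof}
($\Rightarrow$) The first property is Lemma \ref{balancedlem} (1). Let $L$ be a simple module with projective cover $U$. Since $\dim\Hom_G(U,V)=[V:L]\dim\End_G(L)$ for all $V$, including $V=\Bbbk G$, the relation $D_U(X)\sim0$ reads
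\begin{align*}
N\sum_i[X_i:L]\,t^i\sim[\Bbbk G:L]\hilb X.
\end{align*}
Multiply by $\beta_L(g)$ and sum over $L$. We get $N\Tr_X(g)\sim\beta_{\Bbbk G}(g)\hilb X=0$.

($\Leftarrow$) If $U$ is projective, then $N\dim\Hom_G(U,V)=\sum_g\beta_U(g^{-1})\beta_V(g)$, summed over the regular elements \cite[Section 18.1]{serre}. Hence $D_U(X)=\sum_{g\neq1}\beta_U(g^{-1})\Tr_X(g)$ is negligible. Since $X$ is almost projective, $V\mapsto D_V(X)$ is additive on short exact sequences modulo negligible functions. The projectives generate a subgroup of finite index in the Grothendieck group of $\Bbbk G$ \cite[Section 16.1]{serre}, so every $D_V(X)$ is negligible.
\end{proof}

\begin{thm}\label{criterion}
The action of $G$ on $A$ is small if and only if $G$ contains no quasi-reflections and, when $\operatorname{char}\Bbbk=p>0$, we have $|E|\hilb A^E\sim\hilb A$ for every elementary abelian $p$-subgroup $E$.
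\end{thm}
\begin{proof}
For any subgroup $K$ we have
\begin{align}
D_{\Bbbk[G/K]}(A)=[G:K]\,\big(|K|\hilb A^K-\hilb A\big). \label{subgroup}
\end{align}
Together with Proposition \ref{tracesprop}, this shows that the conditions are necessary. For sufficiency, we must show that $A$ is almost projective, and we may assume that $p>0$.

Let $E$ be an elementary abelian $p$-subgroup. The injective hull of $A_i$ over $\Bbbk E$ is free of rank $\dim A_i^E$, so its quotient $Y_i$ by $A_i$ has dimension $|E|\dim A_i^E-\dim A_i$. Thus $Y=\bigoplus Y_i$ is negligible. For a finite dimensional $E$-module $W$, the space $\Ext^1_E(W,A)$ is a factor of $\Hom_E(W,Y)$, and so is negligible. By Shapiro's Lemma, so is $\Ext^1_G(\Bbbk G\otimes_{\Bbbk E}W,A)$.

By a theorem of Carlson \cite{carlson}, every finite dimensional $G$-module is a direct summand of one which has a finite filtration with factors induced from elementary abelian $p$-subgroups. Hence $\Ext^1_G(V,A)$ is negligible for all $V$.
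\end{proof}

The next lemma gives another way to check almost projectivity.

\begin{lem}\label{transferlem}
Suppose that $A$ is a noetherian left $A^G$-module and that $A^G/(\Lambda\cdot A)$ is negligible. Then every $A\hash G$-module $M$ is almost projective.
\end{lem}
\begin{proof}
Let $V'$ be the kernel of a map from a finitely generated projective onto $V$, and put $Y=M\otimes V'^*$. Dimension shifting in Tate cohomology gives $\Ext^1_G(V,M)\cong Y^G/\Lambda Y$. This is a finitely generated $A^G$-module, because $Y$ is noetherian over $A^G$. It is killed by the ideal $\Lambda\cdot A$, since $(\Lambda\cdot a)y=\Lambda(ay)$ for $y\in Y^G$. It is therefore negligible.
\end{proof}

\begin{example}
Let $p$ be odd, and let the symmetric group permute the generators of $A=\Bbbk_{-1}[x_1,\dots,x_n]$. A cycle of length $\ell$ in a regular element $g$ contributes a factor $(1+(-t)^\ell)^{-1}$ to $\Tr_A(g)$. If $g\neq1$, then $g$ has at most $n-2$ cycles of odd length, so $g$ is not a quasi-reflection. A $p$-subgroup $E$ permutes the monomials up to sign. Each nonidentity element of $E$ has at most $n-2$ cycles, so the monomials in non-free orbits span a negligible space. The action is therefore small. By Theorem \ref{regularthm} below, the result on permutation actions in \cite{won} holds in every odd characteristic.
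\end{example}

\section{An Euler Form on Torsion Modules}\label{eulersec}

\noindent Throughout this section $A$ is normal. Fix an ultrafilter $\mathcal U$ on $(0,1)$ converging to 1. For a function $f=O((1-t)^{1-n})$, put
\begin{align*}
\sigma(f)=\lim\nolimits_{\mathcal U}\,(1-t)^{n-1}f(t),
\end{align*}
and write $\sigma(X)$ for $\sigma(\hilb X)$. Such an $f$ is negligible if and only if $\sigma(f)=0$ for every choice of $\mathcal U$. For a torsion module, $\sigma$ is the usual multiplicity in dimension $n-1$. The ultrafilter is needed only because other Hilbert series, such as those of Ext groups, are not known to be rational. Over $A$ or $B$, the space $\Ext^i(M,X)$ is a subquotient of a finite sum of shifts of $X$. Hence $\sigma(\Ext^i(M,X))$ is defined when $X$ is torsion.

\subsection{Critical Modules}
Call a nonzero torsion module $X$ over $A$ or $B$ \emph{critical} if $\sigma(X')=\sigma(X)>0$ for every nonzero submodule $X'$. Equivalently, no nonzero submodule is negligible, while every proper factor is.

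Write $q=(1-t)^sq_0$ in (Q), with $q_0(1)\neq0$. Then $\sigma(M)\in q_0(1)^{-1}\ZZ$ for each torsion module $M$. So a nonzero torsion module has a nonzero submodule minimising $\sigma$, and this submodule is negligible or critical. By noetherianity, every torsion module has a \emph{critical series}, by which we mean a finite filtration whose factors are negligible or critical.

The following holds for left or right modules. Its second part adapts the familiar argument that completely faithful modules of finite length are cyclic; compare \cite{stafford}.

\begin{lem}\label{embedlem}
Let $X$ be a critical $A$-module with annihilator $P$.
\begin{enumerate}[{\normalfont(1)},leftmargin=*]
\item If $P\neq0$, then $A/P$ embeds with negligible cokernel in a finite direct sum of shifts of $X$.
\item If $P=0$, then for each $m$ some direct sum of $m$ shifts of $X$ has a cyclic submodule with negligible quotient.
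\end{enumerate}
\end{lem}
\begin{proof}
Put $L_0=A$. As long as $L_{j-1}\neq P$, choose a homogeneous $x_j\in X$ with $L_{j-1}x_j\neq0$, and put $L_j=L_{j-1}\cap\ann(x_j)$. Then $L_{j-1}/L_j$ is a shift of a nonzero submodule of $X$. Hence $\sigma(A/L_m)=m\sigma(X)$, and the embedding
\begin{align*}
A/L_m\to\bigoplus_{j=1}^mX[\deg x_j],\qquad a\mapsto(ax_j)_j,
\end{align*}
has negligible cokernel. If $P\neq0$, then $m\sigma(X)\leqslant\sigma(A/P)<\infty$, so the process stops with $L_m=P$. If $P=0$, it never stops, because $A/L_m$ is torsion.
\end{proof}

\begin{lem}\label{ranklem}
Let $P$ be a graded prime with $\GKdim A/P=n-1$, and let $Q$ be the Goldie quotient ring of $A/P$. For every right $A/P$-module $Y$,
\begin{align*}
\frac{\sigma(Y)}{\sigma(A/P)}=\frac{\len(Y\otimes_{A/P}Q)}{\len Q}.
\end{align*}
\end{lem}
\begin{proof}
Both sides are additive, so we may assume that $Y$ is negligible or critical. Over a prime noetherian ring, a module which is not Goldie torsion has the same GK dimension as the ring. So both sides vanish when $Y$ is negligible. Proper factor rings of $A/P$ have GK dimension at most $n-2$, so a critical $Y$ has annihilator $P$. By Lemma \ref{embedlem} (1), $A/P$ then embeds with negligible cokernel in a sum of $m$ shifts of $Y$, and both sides equal $1/m$.
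\end{proof}

\subsection{The Form over $A$}
This is the only place where $(\mathrm R_1)$ is used.

\begin{prop}\label{Aform}
Let $M$ and $X$ be torsion $A$-modules.
\begin{enumerate}[{\normalfont(1)},leftmargin=*]
\item $\Ext^i_A(M,X)$ is negligible for $i\geqslant2$.
\item If $M$ is negligible, then $\Ext^i_A(M,X)$ is negligible for all $i$.
\item $\hilb\Hom_A(M,X)\sim\hilb\Ext^1_A(M,X)$.
\end{enumerate}
\end{prop}
\begin{proof}
Call $X$ \emph{good} if these statements hold for every torsion $M$. Negligible modules are good, and the long exact sequence shows that extensions of good modules are good. By noetherian induction, it suffices to find a nonzero good submodule of each nonzero torsion module $X$.

We may assume that $X$ is critical. After passing to a nonzero submodule with maximal annihilator, we may also assume that all nonzero submodules of $X$ have the same annihilator $P$. This is a graded prime ideal. We show that $X$ is good.

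\emph{Case 1: $P\neq0$.} Here $\GKdim A/P=n-1$. Let $Q$ be the quotient ring of $A/P$, and consider the right $A/P$-modules $Y^i=\Ext^i_A(M,A/P)$. By flatness of localisation,
\begin{align*}
Y^i\otimes_{A/P}Q\cong\Ext^i_A(M,Q)\cong\Ext^i_{A_P}(A_P\otimes_AM,Q).
\end{align*}
By $(\mathrm R_1)$, the torsion module $A_P\otimes_AM$ has a free resolution of the form $0\to A_P^r\to A_P^r$. Hence $Y^i\otimes Q=0$ for $i\geqslant2$. The modules $Y^0\otimes Q$ and $Y^1\otimes Q$ are the kernel and cokernel of an endomorphism of $Q^r$, so they have the same length.

By Lemma \ref{embedlem} (1), $A/P$ embeds with negligible cokernel in some $X'=\bigoplus_jX[d_j]$. In particular $Y^0=0$ when $M$ is negligible. Lemma \ref{ranklem} now shows that $A/P$ is good, and therefore so is $X'$. Replacing $X$ by $X'$ multiplies each Hilbert series in question by $\sum_jt^{-d_j}$, which is nonzero at $t=1$. Hence $X$ is good.

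\emph{Case 2: $P=0$.} We show by induction on $i$ that $\Ext^i_A(M,X)$ is negligible for every torsion $M$. For $i=0$, left exactness reduces us to the case where $M$ is negligible or critical. If $\Hom_A(M,X)\neq0$, then $M$ is critical and embeds in a shift of $X$, so $M$ is faithful. By Lemma \ref{embedlem} (2), some sum $M'$ of $m$ shifts of $M$ has a cyclic submodule $C$ with $M'/C$ negligible. As $\Hom_A(M'/C,X)=0$, the space $\Hom_A(M',X)$ embeds in $\Hom_A(C,X)$, and hence in a shift of $X$. Thus
\begin{align*}
m\,\sigma(\Hom_A(M,X))\leqslant\sigma(X)
\end{align*}
for all $m$ and all $\mathcal U$. So $\Hom_A(M,X)$ is negligible.

For a nonzero homogeneous $a\in A$, the module $A/Aa$ has projective dimension at most one, and there is an exact sequence
\begin{align*}
0\to\Hom_A(A/Aa,X)\to X\xrightarrow{\ a\ }X[\deg a]\to\Ext^1_A(A/Aa,X)\to0.
\end{align*}
Hence all $\Ext^i_A(A/Aa,X)$ are negligible. Any torsion module is of the form $M=M_0/M_1$, where $M_0$ is a finite sum of shifts of modules $A/Aa$. The exact sequence
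\begin{align*}
\Ext^{i-1}_A(M_1,X)\to\Ext^i_A(M,X)\to\Ext^i_A(M_0,X)
\end{align*}
completes the induction.
\end{proof}

\subsection{The Form over $A\hash H$}
Suppose now that $H$ is semisimple. For torsion $B$-modules $M$ and $X$, define
\begin{align*}
\langle M,X\rangle=\sigma(\Hom_B(M,X))-\sigma(\Ext^1_B(M,X)).
\end{align*}
By Section \ref{hopfsec}, $\Ext^i_B(M,X)$ is a direct summand of $\Ext^i_A(M,X)$. Proposition \ref{Aform} (1) and (2) then show that the form is additive on short exact sequences in each variable, and that it vanishes if either argument is negligible. It is unchanged by shifts. By the two adjunctions and Proposition \ref{Aform} (3),
\begin{align}
\langle B\otimes_AM,X\rangle=0=\langle X,B\otimes_AM\rangle. \label{radical}
\end{align}
Induced modules thus play the role of an additive function on a graph. We use the standard argument which derives semidefiniteness from such a function; compare \cite{hpr}.

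\begin{prop}\label{positivity}
Every torsion $B$-module $T$ satisfies $\langle T,T\rangle\geqslant0$. If equality holds, then $\langle T,X\rangle=0$ for all torsion $B$-modules $X$.
\end{prop}
\begin{proof}
Call two critical $B$-modules \emph{similar} if they have nonzero submodules which are isomorphic up to a shift. Any two nonzero submodules of a critical module intersect nontrivially, so this is an equivalence relation. Similar modules are interchangeable in either argument of the form. A nonzero homogeneous map between critical modules is injective. Hence $\langle S,S'\rangle\leqslant0$ whenever $S$ and $S'$ are critical and not similar.

Since $T$ is a direct summand of $B\otimes_AT$, we can extend a critical series of $T$ to one of $B\otimes_AT$. Let $S_1,\dots,S_r$ represent the similarity classes of its critical factors. Suppose that the class of $S_i$ occurs $z_i>0$ times in all, and $u_iz_i$ times in $T$. By \eqref{radical}, every critical $S$ satisfies
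\begin{align}
\sum_iz_i\langle S_i,S\rangle=0=\sum_jz_j\langle S,S_j\rangle. \label{sums}
\end{align}
The matrix with entries $w_{ij}=z_iz_j\langle S_i,S_j\rangle$ therefore has zero row and column sums, and $w_{ij}\leqslant0$ for $i\neq j$. It follows that
\begin{align*}
\langle T,T\rangle=\sum_{i,j}w_{ij}u_iu_j=-\frac12\sum_{i\neq j}w_{ij}(u_i-u_j)^2\geqslant0.
\end{align*}

Suppose that equality holds. Then $u_i=u_j$ whenever $w_{ij}\neq0$, and so
\begin{align*}
z_j\langle T,S_j\rangle=\sum_iu_iw_{ij}=u_j\sum_iw_{ij}=0.
\end{align*}
If a critical module $S$ is similar to none of the $S_i$, then every term of the first sum in \eqref{sums} is nonpositive. Each term is then zero, and $\langle T,S\rangle=0$. The result follows by taking a critical series of $X$.
\end{proof}

\section{Auslander's Theorem}\label{aussec}

\noindent In each case of Theorem \ref{main} we shall prove that $B/J$ is balanced. The first statement of the next result is the criterion of \cite{bhz,clw}. We include a proof because we assume only $(\mathrm S_2)$ in place of the Cohen-Macaulay property.

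\begin{prop}\label{auscrit}
Suppose that $A$ satisfies {\normalfont(Q)} and $(\mathrm S_2)$. If $B/J$ is negligible, then the Auslander map is an isomorphism. In particular, this holds if $B/J$ is balanced.
\end{prop}
\begin{proof}
As $B$ is a free right $A$-module, $\Hom_A(M,B)=0=\Ext^1_A(M,B)$ for every negligible right $A$-module $M$. Note also that $J=A\Lambda B$.

Let $b\in\ker\phi$. Then $ba\Lambda=(b\cdot a)\Lambda=0$ for all $a\in A$, so $bJ=0$. Left multiplication by $b$ defines an element of $\Hom_A(B/J,B)=0$, so $b=0$. We may now regard $B$ as a subring of $\End_R(A)$.

Let $f\in\End_R(A)$. Since $\Lambda\cdot A\subseteq R$, we have
\begin{align}
f\circ(a\Lambda)=f(a)\Lambda\qquad\text{for all }a\in A. \label{compose}
\end{align}
Hence $fJ\subseteq J$. As $\Ext^1_A(B/J,B)=0$, the map $J\to B$, $j\mapsto fj$, extends to a right $A$-linear map $\theta:B\to B$. Put $f'=f-\theta(1)$ and $I=J\cap A$. For $a\in I$ we have $fa=\theta(a)=\theta(1)a$, so $f'IB=0$. Composition with $f'$ therefore defines a right $A$-linear map $J/IB\to B$.

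Now $A/I$ embeds in $B/J$, so $J/IB\subseteq B/IB\cong(A/I)\otimes H$ is negligible. Thus $f'J=0$. By \eqref{compose}, $f'(a)\Lambda=0$ for all $a$, so $f'=0$ and $f\in B$.

The last statement follows from Lemma \ref{balancedlem} (2), since $\Lambda$ kills $B/J$.
\end{proof}

\subsection{Regular Algebras}

\begin{thm}\label{regularthm}
Suppose that $A$ is AS regular and that the action of $H$ is small. Then every $B$-module is balanced. If $A$ is also GK-Cohen-Macaulay, or merely satisfies $(\mathrm S_2)$, then the Auslander map is an isomorphism.
\end{thm}
\begin{proof}
By Lemma \ref{balancedlem} (4), all modules $A\otimes V$ are balanced. Suppose first that $M\neq0$ is a $B$-module which is free over $A$, and let $V$ be its nonzero component of lowest degree. Then $V$ is $H$-stable, and it is spanned by part of a homogeneous $A$-basis of $M$. So the $B$-linear map $A\otimes V\to M$ is injective, and its cokernel is $A$-free of smaller rank. By induction and Lemma \ref{balancedlem} (3), $M$ is balanced.

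For general $M$, choose a finite dimensional graded $H$-submodule $V$ which generates $M$ over $A$. If $M$ is not free over $A$, then the kernel of $A\otimes V\to M$ has smaller projective dimension over $A$. This kernel is balanced by induction, and hence so is $M$, again by Lemma \ref{balancedlem} (3). Finally, apply Proposition \ref{auscrit}.
\end{proof}

\begin{rem}
Lemma \ref{balancedlem} and the argument above work equally well if negligible is taken to mean $o((1-t)^{c-1-n})$, for a fixed integer $c$. Thus, if $A$ has finite global dimension and every $D_V(A)$ satisfies this estimate, then $\GKdim B/J\leqslant n-c$. For groups in characteristic 0, this is the inequality between pertinency and reflection number in \cite[Theorem 1.1]{lz}.
\end{rem}

\subsection{Normal Algebras}
We first construct the torsion module to which Proposition \ref{positivity} will be applied. Here $H$ is arbitrary.

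\begin{lem}\label{genericlem}
Suppose that $A$ is normal and that $N\hilb R\sim\hilb A$. Then $J$ contains a $B$-submodule $F\cong\bigoplus_{i=1}^NA[-m_i]$. In particular, $B/F$ and $B/J$ are torsion.
\end{lem}
\begin{proof}
The ideal $J$ is the sum of the left ideals $B\Lambda a$, where $a$ runs over the nonzero homogeneous elements of $A$. Since $B$ is right free over the domain $A$, we have $B\Lambda a\cong A[-\deg a]$. Choose a direct sum $F=\bigoplus_{i=1}^rB\Lambda a_i$ with $r$ maximal, and put $m_i=\deg a_i$. As $B$ has rank $N$ over $A$, we have $r\leqslant N$.

Each $B\Lambda a$ has rank one and meets $F$ nontrivially, so $J/F$ is torsion. Since $\Lambda A\subseteq J^H$, left exactness of invariants gives
\begin{align*}
\hilb A\leqslant\hilb J^H\leqslant\Big(\sum_{i=1}^rt^{m_i}\Big)\hilb R+\hilb(J/F).
\end{align*}
Divide by $\hilb A$ and let $t\to1$. We obtain $1\leqslant r/N$, so $r=N$.
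\end{proof}

\begin{thm}\label{ssthm}
Suppose that $A$ is normal, that $H$ is semisimple, and that $N\hilb R\sim\hilb A$. Then every torsion $B$-module is balanced, the action is small, and the Auslander map is an isomorphism.
\end{thm}
\begin{proof}
Take $F$ from Lemma \ref{genericlem}, and put $T=B/F$ and $m(t)=\sum_it^{m_i}$. We can scale $\Lambda$ to be idempotent, so $F$ is projective. For a torsion $B$-module $X$, the exact sequence
\begin{align*}
0\to\Hom_B(T,X)\to X\to\bigoplus_{i=1}^NX^H[m_i]\to\Ext^1_B(T,X)\to0
\end{align*}
shows that
\begin{align}
\langle T,X\rangle=\sigma(X)-N\sigma(X^H)=-\sigma(D_\Bbbk(X)). \label{pairing}
\end{align}
On the other hand, $D_V$ is additive because $H$ is semisimple, and $D_V(B)=0$ because $B=H\otimes A$ is free over $H$. Hence
\begin{align}
D_V(T)=-m(t)D_V(A). \label{defect}
\end{align}
Combining these for $X=T$ and $V=\Bbbk$ gives
\begin{align*}
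\langle T,T\rangle=N\sigma(N\hilb R-\hilb A)=0.
\end{align*}

By Proposition \ref{positivity} and \eqref{pairing}, we have $\sigma(D_\Bbbk(X))=0$ for every torsion $B$-module $X$. This holds for every $\mathcal U$, so $D_\Bbbk(X)$ is negligible. Since $D_V(X)=D_\Bbbk(X\otimes V^\vee)$ for the appropriate dual $V^\vee$, every torsion $B$-module is balanced. Taking $X=T$, we see from \eqref{defect} that the action is small. Taking $X=B/J$, we see from Proposition \ref{auscrit} that $\phi$ is an isomorphism.
\end{proof}

For a modular group action, we apply this to the cyclic subgroups of invertible order.

\begin{thm}\label{groupthm}
Suppose that $A$ is normal, that the action of the finite group $G$ is small, and that $A$ is a noetherian left $A^G$-module. Then the Auslander map is an isomorphism.
\end{thm}
\begin{proof}
The module $M=B/J$ is torsion by Lemma \ref{genericlem}. Let $g\neq1$ be regular, and put $K=\langle g\rangle$. By \eqref{subgroup}, Theorem \ref{ssthm} applies to the action of $K$. So $M$ is balanced as a $K$-module, and $\Tr_M(g)$ is negligible by Proposition \ref{tracesprop}.

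By Lemma \ref{balancedlem} (2), $A^G/(\Lambda\cdot A)$ is negligible. Hence $M$ is almost projective over $G$, by Lemma \ref{transferlem}. Proposition \ref{tracesprop} now shows that $M$ is balanced as a $G$-module, and Proposition \ref{auscrit} finishes the proof.
\end{proof}

If $A$ is finite over its centre $Z$, then $Z$ is affine by the Artin--Tate Lemma. By Noether's Theorem $A$ is then finite over the noetherian ring $Z^G$, so the finiteness hypothesis holds.

\subsection{Corollaries}
In this subsection $\Bbbk$ is algebraically closed of characteristic 0. Let $S$ be a noetherian AS regular algebra, let $G$ be a finite group of graded automorphisms of $S$, and let $A=S/I$ for a $G$-stable graded ideal $I$.

\begin{cor}
Suppose that $G$ contains no quasi-reflections of $S$, and that $I$ is generated by a regular normalising sequence $f_1,\dots,f_c$ of homogeneous invariants. If $A$ is normal, then the Auslander map of $(A,G)$ is an isomorphism.
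\end{cor}
\begin{proof}
We have $\Tr_A(g)=\Tr_S(g)\prod_i(1-t^{\deg f_i})$ and $\GKdim A=\GKdim S-c$. So $G$ contains no quasi-reflections of $A$, and Theorems \ref{criterion} and \ref{ssthm} apply.
\end{proof}

If $A$ is AS Gorenstein, then its only nonzero local cohomology module is a shift of the graded dual of $A$. The action has \emph{trivial homological determinant} when this identification is $G$-equivariant \cite[Section 2]{jz}.

\begin{cor}\label{gorcor}
Suppose that $A$ is normal and AS Gorenstein, and that $G$ acts faithfully on $A$ with trivial homological determinant. Then the action is small, and the Auslander map is an isomorphism.
\end{cor}
\begin{proof}
We recall an argument from \cite{jz}. Fix $g\in G$. An $S\hash G$-module $M$ has a finite equivariant free resolution $S\otimes V_\bullet$. Setting $p_M=\sum_i(-1)^i\Tr_{V_i}(g)$, we have $\Tr_M(g)=p_M\Tr_S(g)$. As $S$ has local cohomology in a single degree $d$, the same resolution gives
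\begin{align*}
\sum_i(-1)^i\Tr_{H^i_{\mathfrak m}(M)}(g)=(-1)^dp_M\Tr_{H^d_{\mathfrak m}(S)}(g),
\end{align*}
an identity of Laurent series in $t^{-1}$. For $M=\Bbbk$ the left hand side is 1. In general it is therefore the expansion at infinity of the rational function $p_M/p_\Bbbk=\Tr_M(g)$.

Take $M=A$, whose local cohomology is the same over $S$ as over $A$. Triviality of the homological determinant gives
\begin{align*}
\Tr_A(g)(t)=\pm t^{-\ell}\Tr_A(g^{-1})(t^{-1}),
\end{align*}
where the sign and $\ell$ do not depend on $g$. Averaging over $G$, we find that the rational function $\rho=\hilb A^G/\hilb A$ satisfies $\rho(t)=\rho(t^{-1})$. By Remark \ref{polerem} we have $\rho(1)=1/|G|$, and the symmetry forces $\rho'(1)=0$. Hence $|G|\hilb A^G\sim\hilb A$, and Theorem \ref{ssthm} applies.
\end{proof}

\section{Sharpness of the Hypotheses}\label{examplesec}

\noindent We now prove the four parts of Theorem \ref{sharp}, in order. By a hypersurface we mean a factor of a noetherian AS regular algebra by a homogeneous regular central element. We use two standard results. A noetherian connected graded PI algebra of finite global dimension is GK-Cohen-Macaulay and a maximal order \cite{sz}. An order which is free over a noetherian normal domain $C$ is maximal if its localisations at the height one primes of $C$ are maximal \cite[Theorem 11.4]{reiner}.

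\subsection{Elementary Abelian Groups of Every Rank}
Let $\operatorname{char}\Bbbk=p>0$ and $r\geqslant2$. Put $O=\Bbbk[u_{ij}\mid1\leqslant i,j\leqslant r]$, and consider the commuting derivations $\delta_j=\sum_iu_{ij}^2\,\partial/\partial u_{ij}$. Let
\begin{align*}
A=O[v_1;\delta_1]\cdots[v_r;\delta_r],
\end{align*}
with all generators in degree one. Thus $v_ju_{ij}=u_{ij}v_j+u_{ij}^2$, as in the Jordan plane, and all other pairs of generators commute. This algebra is AS regular of dimension $n=r^2+r$. Since $\delta_j^p=0$, it is finite over the central subalgebra $C=\Bbbk[u_{ij}^p,v_j^p]$, and so it is GK-Cohen-Macaulay. Let $g=(g_1,\dots,g_r)\in E=(\ZZ/p)^r$ act trivially on $O$, and by
\begin{align*}
g\cdot v_j=v_j+\sum_ig_iu_{ij}.
\end{align*}

\begin{prop}
Every proper subgroup of $E$ is small, but the Auslander map of $(A,E)$ is not surjective.
\end{prop}
\begin{proof}
Filter $A$ by total degree in the $v_j$. The associated graded ring is the polynomial ring $O[v_1,\dots,v_r]$. The operator $g-1$ lowers the filtration by one, and induces the derivation
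\begin{align*}
\partial_g=\sum_{i,j}g_iu_{ij}\,\partial/\partial v_j.
\end{align*}
The automorphism $g$ is conjugation by $\prod_{i,j}u_{ij}^{g_i}$, so it fixes the central elements $v_j^p$. The leading form of an invariant is killed by every $\partial_g$. Since $\det(u_{ij})\neq0$, it is killed by every $\partial/\partial v_j$. Induction on the filtration degree gives $A^E=O[v_1^p,\dots,v_r^p]$. Hence $A$ is free over $A^E$ on a homogeneous basis containing $1$ and $v_1$. So $\End_{A^E}(A)$ has a nonzero element of degree $-1$, and $\phi$ is not surjective.

Now let $K\leqslant E$ have basis $h_1,\dots,h_s$, where $1\leqslant s<r$. Write $\partial_{h_k}=\sum_jw_{kj}\,\partial/\partial v_j$. The linear forms $w_{kj}$ are linearly independent, and $w_{kj}$ involves only the $j$th column of $(u_{ij})$. The sum of the elements of $K$ is $\Lambda=\prod_k(h_k-1)^{p-1}$. For an $s$-element subset $I\subseteq\{1,\dots,r\}$, put
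\begin{align*}
f_I=\Lambda\cdot\prod_{j\in I}v_j^{p-1}=\partial_{h_1}^{p-1}\cdots\partial_{h_s}^{p-1}\prod_{j\in I}v_j^{p-1}\in O.
\end{align*}
This is a polynomial in the entries of $(w_{kj})_{j\in I}$. It is nonzero, as it takes the value $\pm1$ at the identity matrix. Each column is omitted by some $I$, so the elements $f_I^p\in C$ have no common factor. They kill the finitely generated $C$-module $A^K/(\Lambda\cdot A)$, which is therefore negligible. By Lemma \ref{transferlem}, $A$ is almost projective over $K$. The only regular element of $K$ is the identity, so $K$ is small by Proposition \ref{tracesprop}.
\end{proof}

By Theorem \ref{regularthm}, the Auslander map is an isomorphism for every proper subgroup of $E$. So its failure in characteristic $p$ cannot be detected on cyclic subgroups, or on subgroups with any bounded number of generators.

\subsection{Non-Semisimple Actions on Singular Algebras}
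Again let $\operatorname{char}\Bbbk=p>0$. Put
\begin{align*}
A=\frac{\Bbbk[s,v,c,w,x]}{\langle x^p-s^pw\rangle}\,[\,y;\,c^2\partial/\partial x\,],
\end{align*}
where $s,v$ have degree 1, the elements $c,x,y$ have degree 2, and $w$ has degree $p$. Thus $yx-xy=c^2$, and $s,v,c,w$ are central. Let $H$ be the restricted enveloping algebra, of dimension $p^2$, generated by primitive elements $h,e$ with $[h,e]=e$, $h^p=h$ and $e^p=0$. It acts on $A$ by
\begin{align*}
h\cdot x=x,\quad h\cdot s=s,\quad h\cdot y=-y,\qquad e\cdot y=c,\quad e\cdot v=s,
\end{align*}
all other values on generators being zero.

\begin{prop}
The hypersurface $A$ is normal and the action of $H$ is small, but the Auslander map is not an isomorphism.
\end{prop}
\begin{proof}
The algebra $A$ is an Ore extension of a domain. It is free of rank $p^2$ over the central polynomial ring $C=\Bbbk[s,v,c,w,y^p]$, so $n=5$. Where $c\neq0$ its fibres are reduced Weyl algebras, so it is Azumaya there. Since $A/cA$ is a commutative domain, every nonzero one-sided ideal of $A\otimes_CC_{(c)}$ is generated by a power of $c$. Hence $A$ is a maximal order, and it is normal by Lemma \ref{normalexamples}.

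Next we check smallness. A finite dimensional $H$-module is a direct sum of Jordan blocks for $e$, each spanned by eigenvectors of $h$. The blocks of size $p$ are projective. They are classified by the weight $j\in\ZZ/p$ of their socle, and $H$ contains one of each kind.

The blocks of size less than $p$ in $A$ are counted by $\ker e/\im e^{p-1}$. This is a finitely generated module over $\Bbbk[s,v^p,c,w,y^p]$. It is killed by $c^{p-1}=-e^{p-1}\cdot y^{p-1}$ and by $s^{p-1}=-e^{p-1}\cdot v^{p-1}$, so it is negligible. It therefore suffices to show that $a_j\sim a_0$ for all $j$, where $a_j$ is the Hilbert series of the weight $j$ part of $\ker e$.

Let $b_j$ be the corresponding series for $A'=\Bbbk[s,v,c,w,y]$. Multiplication by $s$ gives $tb_j\leqslant b_{j+1}$ for all $j\in\ZZ/p$, so $b_j-b_0=O((1-t)\hilb A)$. Since $A=\bigoplus_{i=0}^{p-1}x^iA'$,
\begin{align*}
a_j=\sum_it^{2i}b_{j-i}=b_0\sum_it^{2i}+\sum_i(b_i-b_0)+\sum_i(t^{2i}-1)(b_{j-i}-b_0).
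\end{align*}
The last sum is negligible, and the other terms do not depend on $j$. So the action is small.

Finally, consider the $B$-module $A/sA$, in which $x^p=0$. Comparing derivations on generators shows that, modulo $s$,
\begin{align*}
c\,(e\cdot a)=ax-xa,\qquad c^2(h\cdot a)=xya-axy.
\end{align*}
Hence the elements $x+ce$ and $xy-c^2h$ of $B$ act on $A/sA$ as right multiplication by $x$ and by $xy$. So $b=(xy-c^2h)(x+ce)^{p-1}$ acts as right multiplication by $x^py=0$. It follows that $s^{-1}\phi(b)\in\End_R(A)$. If $\phi$ were bijective, this would force $b\in sB$. But in the $A$-basis $\{h^ie^j\}$ of $B$, the coefficient of $he^{p-1}$ in $b$ is $-c^{p+1}\notin sA$.
\end{proof}

\subsection{The Conditions $(\mathrm R_1)$ and $(\mathrm S_2)$}
For the rest of the paper, $\Bbbk$ is algebraically closed of characteristic 0, and $G=\langle g\rangle$ has order 2.

\begin{example}
Let $A=\Bbbk[a,b,c,d]/\langle a^2c-b^2d\rangle$, with $g$ negating $a,b$ and fixing $c,d$. This is a domain satisfying (Q) and $(\mathrm S_2)$, with $n=3$. The series
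\begin{align*}
\Tr_A(g)=\frac{1-t^3}{(1+t)^2(1-t)^2}
\end{align*}
has a simple pole at 1, so $G$ is small. The fraction $ac/b$ does not lie in $A$, but it multiplies $\langle a,b\rangle$ into $A$. Hence $(ac/b)(1-g)$ is an $A^G$-linear endomorphism of $A$. It is not in the image of $\phi$, since $1$ and $g$ are linearly independent over the field of fractions.
\end{example}

\begin{example}
Let $A=\Bbbk\oplus\Bbbk[u,v]_{\geqslant2}$, with $g$ negating $u$ and $v$. This is a domain satisfying (Q) and $(\mathrm R_1)$, with $n=2$. The series $\Tr_A(g)=(1+t)^{-2}+2t$ has no pole at 1, so $G$ is small. However, $u(1-g)$ is a nonzero $A^G$-linear endomorphism of $A$ of degree 1, while $(A\hash G)_1=0$.
\end{example}

\subsection{Failure of the Converse}
Let $\omega$ be a primitive cube root of unity. Let $S$ be generated by $x,y$ and central elements $z,a,b$, subject to
\begin{align*}
xy-\omega yx=z,
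\end{align*}
where $z$ has degree 2 and the other generators have degree 1. This is an iterated Ore extension, and it is AS regular. It is free of rank 9 over the central subalgebra $\Bbbk[x^3,y^3,z,a,b]$. Put $A=S/\langle x^3b-y^3a\rangle$, and let $g$ negate $x,y$ and fix $z,a,b$.

\begin{prop}
The hypersurface $A$ is normal and $g$ is a quasi-reflection, but the Auslander map of $(A,\langle g\rangle)$ is an isomorphism.
\end{prop}
\begin{proof}
The algebra $A$ is free of rank 9 over the normal domain
\begin{align*}
C=\Bbbk[x^3,y^3,z,a,b]/\langle x^3b-y^3a\rangle,
\end{align*}
so $n=4$. Inverting $x^3$ eliminates $b$. Thus $A[x^{-3}]$ is a central localisation of the PI AS regular domain generated by $x,y,z,a$, and so it is a domain and a maximal order. In particular $A$ is a domain. The same applies to $A[y^{-3}]$.

The only height one prime of $C$ containing both $x^3$ and $y^3$ is $\mathfrak p=\langle x^3,y^3\rangle$. Its residue field is $L=\Bbbk(z,a,b)$, and the fibre of $A$ there is
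\begin{align*}
L\langle x,y\rangle/\langle x^3,\ y^3,\ xy-\omega yx-z\rangle.
\end{align*}
This algebra has dimension 9. It acts absolutely irreducibly on $L[y]/\langle y^3\rangle$, with $x$ sending $1,y,y^2$ to $0,z,(1+\omega)zy$. It is therefore $M_3(L)$, and $A_{\mathfrak p}$ is Azumaya. Hence $A$ is a maximal order, and it is normal by Lemma \ref{normalexamples}.

Since $g$ negates the defining relation,
\begin{align*}
\Tr_A(g)=\frac{1+t^4}{(1+t)^2(1-t^2)(1-t)^2}.
\end{align*}
This has a pole of order $3=n-1$ at 1, so $g$ is a quasi-reflection. On the other hand, $J$ contains $x(1+g)+(1+g)x=2x$. In the same way it contains $y$, and hence $z$. So $B/J$ is a factor of $\Bbbk[a,b]$, which is negligible. By Proposition \ref{auscrit}, the Auslander map is an isomorphism.
\end{proof}

\end{document}
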